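\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}
\title{Non-commutative points of wreath product singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

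\begin{abstract}
A non-commutative point of a quaternionic quotient singularity is a one-dimensional representation of a spherical symplectic reflection algebra. Cartaya and Griffeth used these points to bound the degree of the zero fiber, and raised the problem of classifying them. We solve this problem for the wreath product of $S_n$ with any non-trivial finite subgroup $\Gamma$ of $\mathrm{SL}_2(\CC)$, for every $n$ and every parameter with $t\neq0$. Off two hyperplanes on which the problem reduces to rank one, the points correspond to the endpoints of chains of level $n$ in the Cartan subalgebra attached to $\Gamma$. These are the chains of Kac--Kazhdan type that produce singular vectors in Verma modules for $\mathcal W$-algebras. It follows that the $(g+1)^n$-dimensional module of Cartaya and Griffeth is the unique largest irreducible non-commutative fiber that persists along a hyperplane of parameters. The proof realizes the spherical algebras, for all $n$ and all values of the Kleinian parameter, as quotients of one algebra, and finds the Kac determinant in their spaces of traces.
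\end{abstract}
\maketitle

\section{Introduction}

This paper determines the non-commutative points of $\CC^{2n}/W_n(\Gamma)$, where $W_n(\Gamma)=\Gamma^n\rtimes S_n$ and $\Gamma\neq1$ is a finite subgroup of $\mathrm{SL}_2(\CC)$. The statement and the proof are uniform in $\Gamma$, and the answer is an explicit rule in the root system that McKay attached to $\Gamma$.

\subsection{Historical background}
Let $W$ be a quaternionic reflection group acting on $V$, let $H$ be a symplectic reflection algebra for $W$ \cite{EtGi}, and let $e\in\CC W$ be the symmetrizer. In the terminology of \cite{CaGr}, a \emph{non-commutative point} is a one-dimensional $eHe$-module, and a \emph{non-commutative fiber} is an $H$-module $L$ that is generated by $eL$ and has $\dim eL=1$. The functor $L\mapsto eL$ is a bijection from irreducible fibers to points, and every fiber degenerates to a quotient of the zero-fiber ring of $V\to V/W$.

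Gordon \cite{Gor1} used such a module to prove Haiman's conjecture on diagonal coinvariants. Further examples gave the lower bounds of \cite{Gri1}, \cite{AjGr} and \cite{CaGr}. Cartaya and Griffeth single out the classification of all points and fibers as a problem, and compare it with the classification of one-dimensional modules for finite $W$-algebras (see e.g.\ \cite{Pre}).

For $n=1$ the answer follows from the work of Crawley-Boevey and Holland \cite{CBH}. For $n>1$, Etingof and Montarani \cite{EtMo,Mon} constructed families of finite-dimensional modules by deformation from rank one, and Ajila and Griffeth \cite{AjGr} studied further fibers in type $B$. The counting results of Bezrukavnikov and Losev \cite{BeLo} and Griffeth's recent non-abelian Hodge theorem \cite{Gri2} concern all finite-dimensional irreducible modules, but do not say which of them are fibers. We know of no earlier classification for general $n$.

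\subsection{Tools}
We use the description of $eHe$ as a quantum Hamiltonian reduction \cite{Hol,Gor2,EGGO,Los1} and the computation of Poisson traces on symmetric powers by Etingof and Schedler \cite{ES1,ES2}. The map from paths to $eHe$ comes from \cite{Hol,EGGO}. The reflection isomorphisms are versions of those in \cite{CBH,Maf,BeLo}. Our algebra $\cY$ is a deformed double current algebra in the sense of \cite{EKR}. For cyclic $\Gamma$, the idea of one algebra mapping onto all the spherical algebras is familiar from affine Yangians \cite{KoNa}.

Comparing the degree of a determinant with its known factors is the method of Kac and Kazhdan \cite{KaKa}, whose formula Etingof \cite{Eti} related to aspherical parameters. The form of the answer was suggested by Proudfoot's conjecture relating traces to intersection cohomology \cite{Pro}, together with the action of $\mathcal W$-algebras on the intersection cohomology of Uhlenbeck spaces \cite{BFN}. Neither is used in the proofs.

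\subsection{The algebras}
Let $I=\{0,1,\dots,\ell\}$ index the irreducible representations of $\Gamma$, with $0$ the trivial one. Let $\Phi$ be the finite root system of the McKay graph, with simple roots $\alpha_1,\dots,\alpha_\ell$, highest root $\phi$ and $(\beta,\beta)=2$ for $\beta\in\Phi$. Write $\hh$ for its complex span and $W_\Phi$ for its Weyl group.

Fix $\lambda\in\hh$ and complex numbers with $\ep_1+\ep_2=1$. Let $z\in\CC\Gamma$ be the central element whose trace is $(\lambda,\alpha_i)$ on the $i$th representation for $i\neq0$, and $1$ on the regular representation. Let $x,y$ be a basis of $\CC^2$ with $\langle x,y\rangle=1$. The algebra $H_n(\lambda)$ is the quotient of $T(\CC^{2n})\rtimes W_n(\Gamma)$ by the relations
$$[x_p,y_p]=z^{(p)}+\frac{\ep_1}{|\Gamma|}\sum_{q\neq p}\sum_{\gamma\in\Gamma}(pq)\gamma^{(p)}(\gamma^{-1})^{(q)},\qquad
[u_p,u'_q]=-\frac{\ep_1}{|\Gamma|}\sum_{\gamma\in\Gamma}\langle\gamma u,u'\rangle(pq)\gamma^{(p)}(\gamma^{-1})^{(q)}$$
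for $p\neq q$ and $u,u'\in\CC^2$. Up to rescaling, these are all the symplectic reflection algebras of $W_n(\Gamma)$ with $t\neq0$. (For $t=0$ the spherical algebra is commutative.) Put $\cA_n(\lambda)=eH_n(\lambda)e$ and $\cA_0(\lambda)=\CC$.

If $\ep_1=0$, then $\cA_n(\lambda)$ is the $n$th symmetric power of $\cA_1(\lambda)$. By Clifford theory its one-dimensional modules correspond to the semisimple $n$-dimensional $\cA_1(\lambda)$-modules, which are known from \cite{CBH}. Exchanging $\ep_1$ and $\ep_2$ does not change $\cA_n(\lambda)$ up to isomorphism \cite{EGGO,Los2}. So we may assume $\ep_1\ep_2\neq0$.

\subsection{Links and chains}
For $\beta\in\Phi$ and positive integers $r,s$, put
$$D_{\beta,r,s}=(\lambda,\beta)-s\ep_1-r\ep_2 .$$
If $D_{\beta,r,s}=0$, we say that there is a \emph{link} of level $rs$ from $\lambda$ to $\lambda-r\ep_2\beta$. A \emph{chain} is a sequence of consecutive links, possibly empty, and its level is the sum of their levels. Let $C_n(\lambda)\subseteq\hh/W_\Phi$ be the finite set of orbits of endpoints of chains of level $n$ that start at $\lambda$.

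\subsection{Results}
\begin{theorem}\label{main}
Suppose $\ep_1\ep_2\neq0$. For all $n$ and $\lambda$, the one-dimensional $\cA_n(\lambda)$-modules, and hence the irreducible non-commutative fibers for $H_n(\lambda)$, are in bijection with $C_n(\lambda)$.
\end{theorem}

The bijection comes from the following more precise statement.

\begin{theorem}\label{universal}
Suppose $\ep_1\ep_2\neq0$. There is an algebra $Y$, depending only on $\Gamma$ and $\ep_1$, with surjections $Y\to\cA_n(\lambda)$ for all $n\geq0$ and $\lambda\in\hh$, such that:
\begin{itemize}
\item[(a)] The characters $\chi_\lambda:Y\to\cA_0(\lambda)=\CC$ identify the abelianization of $Y$ with $\CC[\hh]^{W_\Phi}$.
\item[(b)] A link of level $m\leq n$ from $\lambda$ to $\lambda'$ induces a surjection $\cA_n(\lambda)\to\cA_{n-m}(\lambda')$ of quotients of $Y$.
\item[(c)] For $n\geq1$, every character of $\cA_n(\lambda)$ factors through one of the surjections in (b).
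\end{itemize}
\end{theorem}

The main work is in part (c), which we deduce from a determinant formula for traces (Proposition \ref{kac}). That determinant is the Kac determinant of the principal $\mathcal W$-algebra of $\Phi$. For example, let $\Gamma=\{\pm1\}$, so that $W_n(\Gamma)$ is the Weyl group of type $B_n$. By Theorem \ref{main} and \cite{FeFu}, a non-commutative point exists exactly when the Virasoro Verma module with central charge $1+6/(\ep_1\ep_2)$ and highest weight $(1-(\lambda,\alpha_1)^2)/(4\ep_1\ep_2)$ has a singular vector at level $n$. The point is then unique.

For other groups there can be many points, and they see the Bruhat order.

\begin{corollary}\label{bruhat}
Suppose $\ep_1\notin\mathbf Q$. Let $\mu,\nu$ be regular dominant integral weights and let $x\in W_\Phi$. The non-commutative points for the parameter $\lambda=\ep_1\mu+\ep_2x\nu$ are indexed by the $y\in W_\Phi$ with $y\geq x$ and $(\mu,x\nu-y\nu)=n$.
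\end{corollary}

For the binary icosahedral group and $\lambda$ the Weyl vector, this gives $696729600$ points, distributed over the ranks $0\leq n\leq1240$.

Recall that $g=2N/n=(n+1)|\Gamma|-2$, where $N$ is the number of reflections in $W_n(\Gamma)$. The next result characterizes the module found in \cite{CaGr}.

\begin{corollary}\label{largest}
Let $n\geq2$. The parameters $(\lambda,\ep_1)$ with $\ep_1\ep_2\neq0$ that admit a non-commutative point are cut out by a finite union of affine subspaces. The hyperplanes among these are the $D_{\beta,r,s}=0$ with $rs=n$. At a general point of such a hyperplane there is exactly one irreducible non-commutative fiber. Its dimension is at most $(g+1)^n$, with equality exactly when $(\beta,r,s)=(-\phi,n,1)$.
\end{corollary}

We do not treat the proper subgroups $W_n(\Gamma,\Delta)$ or the exceptional groups. We also do not construct an action of the $\mathcal W$-algebra, or determine the degree of the zero fiber.

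\section{Preliminaries}

\subsection{Dimension vectors}\label{vectors}
Replace each edge of the McKay graph by two opposite arrows $a,a^*$. Add a vertex $\infty$ and arrows $\iota:\infty\to0$ and $\iota^*:0\to\infty$. Choose signs with $\mathrm{sg}(a^*)=-\mathrm{sg}(a)$ and $\mathrm{sg}(\iota^*)=1$. For $v\in\ZZ^I$ put $v_\infty=1$, and let $w_i$ be the sum of $v_j$ over all arrows $j\to i$.

The affine Weyl group $\widehat W$ acts on $\ZZ^I$ by affine maps, with $s_i$ replacing $v_i$ by $w_i-v_i$. This is its action on the weights $\Lambda_0-v$. It also acts on vectors $b\in\CC^I$, by $(s_ib)_j=b_j-(\alpha_i,\alpha_j)b_i$. Let $\delta$ be the fundamental imaginary root. We use the coordinates $\ep_2=b\cdot\delta$ and $\lambda\in\hh$, where $(\lambda,\alpha_i)=b_i$ for $i\neq0$. The translation $T_\gamma$ by $\gamma\in\ZZ\Phi$ satisfies
$$T_\gamma(\lambda,\ep_2)=(\lambda+\ep_2\gamma,\ep_2),\qquad T_\gamma(n\delta)=(n+\tfrac12(\gamma,\gamma))\delta-\gamma .$$
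Let $\mathcal V$ be the union of the orbits of the vectors $n\delta$, $n\geq0$. It corresponds to the set of weights of the basic representation, so $0\leq v_i\leq w_i$ for all $v\in\mathcal V$.

\subsection{The Kleinian family}\label{kleinian}
Put $P=\CC[\hh]$, with maximal graded ideal $P_+$. Let $d_1,\dots,d_\ell$ be the degrees of $W_\Phi$ and let $h$ be its Coxeter number. Arrows have degree $1/2$ and parameters have degree $1$.

Let $\cO$ be the corner at the vertex $0$ of the deformed preprojective algebra of the McKay graph, taken over $P$ (so $\ep_2=0$). By \cite{CBH} it is commutative and free over $P$, and $\operatorname{Spec}\cO\to\hh$ is the pullback of the semiuniversal deformation of $\CC^2/\Gamma$. It has a $P$-linear Poisson bracket of degree $-1$. The fiber $X_\lambda$ is smooth and symplectic for regular $\lambda$, with $\dim H^2(X_\lambda)=\ell$. It has exactly one singular point for general $\lambda\in\beta^\perp$. We write $S^n\cO$ for the $S_n$-invariants in the $n$th tensor power of $\cO$ over $P$. This algebra is generated by the power sums $\sum_pf(x_p)$ with $f\in\cO$.

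\subsection{Quantum Hamiltonian reduction}\label{qhr}
Let $R=\CC[b,\hbar]$, put $\ep_1=\hbar-\ep_2$, and let $\ee=(\ep_1,\ep_2)\subseteq R$. For $v\in\mathcal V$, let $\cD(v)$ be the Weyl algebra over $R$ generated by the entries of matrices $X_a$, of size $v_i\times v_j$ for $a:j\to i$. The non-zero commutators are
$$[(X_a)_{pq},(X_{a^*})_{qp}]=\mathrm{sg}(a)\hbar .$$
For $i\in I$ put $\mu_i=\sum_a\mathrm{sg}(a)X_aX_{a^*}$, summed over the arrows ending at $i$. Let $M(v)$ be the quotient of $\cD(v)$ by the left ideal generated by the entries of the matrices $\mu_i-b_i-\hbar v_i$. Put $\cA^\circ(v)=M(v)^{\GL(v)}$, where $\GL(v)=\prod_{i\in I}\GL_{v_i}$.

We use the following known facts about $v=n\delta$.
\begin{itemize}
\item The classical moment map is flat, so $M(n\delta)$ and $\cA^\circ(n\delta)$ are free over $R$. Restriction to direct sums of $n$ representations of dimension $\delta$, with $X_\iota=X_{\iota^*}=0$, is a Poisson isomorphism $\cA^\circ(n\delta)/\ee\cong S^n\cO$. See \cite{CB2,GaGi}.
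\item The specialization of $\cA^\circ(n\delta)$ at $\hbar=1$ and $(\lambda,\ep_1)$ is $\cA_n(\lambda)$. See \cite[\S1.4]{EGGO}, and \cite{Gor2}, \cite[\S6]{Los1} for cyclic groups of odd order. In the notation of \cite{EGGO}, $\ep_1=k|\Gamma|/2$ and $b_i=\chi_i+\partial_i$.
\end{itemize}

Put $K=\CC[\ep_1^{\pm1},\ep_2^{\pm1}]/(\ep_1+\ep_2-1)$ and $\cA_n=\cA^\circ(n\delta)\otimes_{\CC[\ep_1,\ep_2]}K$. This is an algebra over $K[\hh]$. The grading induces a filtration in which $K$ has degree zero; we call this degree the \emph{weight}. Then $\gr\cA_n=K\otimes S^n\cO$, and commutators induce the Poisson bracket. Put $\cH_n=\cA_n/[\cA_n,\cA_n]$.

\subsection{Traces}
For a Poisson algebra $A$ put $HP_0(A)=A/\{A,A\}$. The algebra $\Sym_P\cO$ is Poisson, and its $HP_0$ is
$$G=\bigoplus_{N\geq0}G_N,\qquad G_N=\Sym^N_P\cO/\{\cO,\Sym^N_P\cO\}\cong HP_0(S^N\cO);$$
see \cite[\S1.3]{ES1}. The coproduct for which $\cO$ is primitive makes $\cT=\bigoplus_N\operatorname{Hom}_P(G_N,P)$ a commutative algebra. We call $N$ the \emph{size}. Let $p_\ell(n)$ be the number of partitions of $n$ with parts of $\ell$ colors. Etingof and Schedler prove the following about the analogs of $\cT$ for single fibers.
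\begin{itemize}
\item For $X_0$ it is a polynomial algebra with one generator of size $j$ and degree $-(d_i-2+(j-1)h)$ for each $1\leq i\leq\ell$ and $j\geq1$ \cite[\S1.1]{ES1}. Moreover $HP_0(\CC[X_0])$ is the Jacobi ring of $X_0$.
\item For regular $\lambda$ it is the polynomial algebra on the functionals $\tau_{\psi,j}(f_1\cdots f_j)=\psi(f_1\cdots f_j)$ of size $j\geq1$, where $\psi$ runs over a basis of $HP_0(\CC[X_\lambda])^*=H_2(X_\lambda)$ \cite[Theorem 1.1]{ES2}.
\end{itemize}

\begin{lemma}\label{free}
Each $G_N$ is free over $P$, and $\cT$ is a polynomial algebra over $P$ on any homogeneous lifts $t_{ij}$ of the generators for $X_0$. The module $\cH_n$ is free of rank $p_\ell(n)$ over $K[\hh]$, and $\gr\cH_n=K\otimes HP_0(S^n\cO)$.
\end{lemma}
\begin{proof}
The fibers of $G_N$ at $0$ and at regular points both have dimension $p_\ell(N)$, so the first sentence follows from Nakayama's lemma.

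For the second we may replace $K$ by $\CC[\ep_1]$. The module $\gr\cH_n$ is a quotient of the free module $\CC[\ep_1]\otimes HP_0(S^n\cO)$, so it suffices to show that $\cH_n$ has generic rank $p_\ell(n)$. At one parameter, $\cA_n$ specializes to the $W_n(\Gamma)$-invariants in a Weyl algebra. There $\dim HH_0=p_\ell(n)$ and $HH_1=0$, by \cite{AFLS}. The Hochschild complex of $\cA_n$ over the parameter ring consists of free modules, so $\mathrm{Tor}_1$ of $\cH_n$ at this parameter is a quotient of that $HH_1$. Hence $\cH_n$ is free of rank $p_\ell(n)$ near it.
\end{proof}

\subsection{Paths}\label{paths}
Let $\Pi$ be the path algebra over $\CC[b]$ of the quiver of \ref{vectors}, modulo the relations $\sum_a\mathrm{sg}(a)aa^*=b_i$ at the vertices $i\in I$. We impose no relation at $\infty$. Let $\Pi_\infty$ be its corner at $\infty$.

If a column vector $m$ over $\cD(v)$ transforms as the standard representation of $\GL_{v_i}$, then $[(\mu_i)_{pq},m_{q'}]=-\hbar\delta_{qq'}m_p$. Hence
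\begin{equation}\label{covariant}
\mu_im=b_im\quad\text{in }M(v).
\end{equation}
So substituting $X_a$ for $a$ defines a homomorphism $\pi_v:\Pi_\infty\to\cA^\circ(v)$.

Fix $i\in I$. Let $E$ be the matrix with entries $E_{aa'}=\mathrm{sg}(a')a^*a'$, indexed by the arrows ending at $i$. The corner of $\Pi$ obtained by omitting $i$ is generated by $E$ and the arrows not meeting $i$. Its relations are $E(E-b_i)=0$ and the relations at the other vertices $j\in I$, in which $E$ enters as $-\sum_{a:j\to i}E_{aa}$. These relations are preserved by the involution
\begin{equation}\label{reflect}
b\mapsto s_ib,\qquad E\mapsto E-b_i,
\end{equation}
which fixes the other arrows. We write $s_i$ for its restriction to $\Pi_\infty$. It preserves degrees, and it is the identity modulo $b_i$.

These involutions define an action of $\widehat W$. They clearly commute for non-adjacent vertices. Suppose $i$ and $j$ are joined by one edge. The corner omitting both is generated by the arrows meeting neither, the paths of length three through both, and the paths of length two through one of them. The first two kinds are fixed by $s_i$ and $s_j$. The matrix of paths through $i$ is fixed by both after subtracting $(2b_i+b_j)/3$, and similarly for $j$. So $(s_is_j)^3=1$.

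\subsection{One vertex}\label{vertex}
In this subsection $0\leq v\leq w$ are integers and $b$ is a single variable. Let $A$ and $A'$ be matrices of sizes $v\times w$ and $w\times v$ whose entries generate a Weyl algebra, with $[A_{pq},A'_{qp}]=\hbar$. Let $U_v$ be its reduction by $\GL_v$ at $AA'=b+\hbar v$. By classical invariant theory $U_v$ is generated over $\CC[b,\hbar]$ by the entries of $E=A'A$. These satisfy the commutation relations of $\mathfrak{gl}_w$, homogenized by $\hbar$. By \eqref{covariant} and the identity $\tr AA'-\tr A'A=\hbar vw$, they also satisfy
\begin{equation}\label{quadratic}
E(E-b)=0,\qquad \tr E=vb-\hbar v(w-v).
\end{equation}
Let $\bar U_v$ be the algebra defined by all these relations, so that $\bar U_v$ surjects onto $U_v$.

\begin{lemma}\label{onevertex}
\begin{itemize}
\item[(a)] The substitution $b\mapsto-b$, $E\mapsto E-b$ is an isomorphism $\bar U_v\to\bar U_{w-v}$.
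\item[(b)] The map $\bar U_v\to U_v$ is an isomorphism over $\CC(b)[\hbar]/(\hbar^N)$ for every $N$.
\item[(c)] Suppose $2v\leq w$ and $0\leq v'\leq w$. Modulo $b-\hbar(w-v-v')$ we have $\bar U_v=\bar U_{v'}$. This identification induces a surjection $U_v\to U_{v'}$ if $v'<v$, and, with (a), a surjection $U_v\to U_{w-v'}$ if $w-v'<v$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) is read off from \eqref{quadratic}. In (b), both sides reduce modulo $\hbar$ to the coordinate ring of the variety of matrices $E$ such that $E/b$ is an idempotent of rank $v$. The target is flat over $\CC(b)[\hbar]/(\hbar^N)$, because $AA'=b$ is a smooth complete intersection. This proves (b).

The first claim of (c) is again read off from \eqref{quadratic}. For a partition $\nu$, let $V_\nu$ be the representation of $\GL_w$ with highest weight $(\nu_1,\nu_2,\dots,0,\dots,0,\dots,-\nu_2,-\nu_1)$. By the decomposition of traceless tensors, $\CC[E]/(E^2,\tr E)$ is the sum of one copy of each $V_\nu$. So the isotypic components of $\bar U_v$ are quotients of the modules $\CC[b,\hbar]\otimes V_\nu$.

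For $2v\leq w$ the equations $AA'=0$ form a regular sequence, so $U_v$ is free over $\CC[b,\hbar]$. Its reduction modulo $(b,\hbar)$ contains $V_\nu$ exactly when $\nu$ has at most $v$ parts. Indeed, no other $V_\nu$ occurs in $\CC[A,A']^{\GL_v}$, and the corner minors of $E$ of size at most $v$ are non-zero on a general square-zero matrix of rank $v$. Thus the kernel of $\bar U_v\to U_v$ is the sum of the isotypic components for which $\nu$ has more than $v$ parts. These do not occur in $U_{v''}$ for any $v''<v$.
\end{proof}

\section{Proof of the main results}

\subsection{Outline}
We first construct the surjections attached to links. We then let $n$ and $\lambda$ vary, which gives a family of algebras $\cY$ over $\hh$. The translations in $\widehat W$ trivialize this family, and $Y$ is its fiber. Finally we show that the elements of $Y$ whose traces vanish in all ranks below $n$ span every class in $\cH_n$ that is killed by the links. For $n\geq1$ these elements lie in the kernel of every character, and Theorem \ref{universal}(c) follows.

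\subsection{Reflections and links}
Let $\cA(v)$ be the image of $\cA^\circ(v)$ in $\varprojlim_N\cA^\circ(v)\otimes_R\CC(b)[\hbar]/(\hbar^N)$. By freeness, $\cA(n\delta)=\cA^\circ(n\delta)$.

Fix $i\in I$, and collect the matrices $\mathrm{sg}(a)X_a$ for the arrows ending at $i$ into a matrix $A$, and the $X_{a^*}$ into $A'$. Let $\cD'$ be the Weyl algebra of the other arrows. Then $\cA^\circ(v)$ is the reduction of $U_{v_i}\otimes\cD'$ at the vertices other than $i$. By Lemma \ref{onevertex}(b), we obtain the same $\cA(v)$ if we use $\bar U_{v_i}$ in place of $U_{v_i}$. The substitution of Lemma \ref{onevertex}(a) is \eqref{reflect}, and it preserves the moment map equations at the other vertices. Composing these substitutions gives, for $u\in\widehat W$, an isomorphism
\begin{equation}\label{lmn}
\cA(v)\cong\cA(uv),\qquad \pi_v(x)\mapsto\pi_{uv}(ux)\quad(x\in\Pi_\infty).
\end{equation}
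It identifies the fiber at $b$ with the fiber at $ub$. In particular, every $\cA(v)$ is free over $R$.

\begin{lemma}\label{link}
Let $\beta\in\Phi$ and $rs\leq n$, and put $v'=T_{r\beta}((n-rs)\delta)$. There is a graded surjection of $R$-algebras $\cA(n\delta)\to\cA(v')/(D_{\beta,r,s})$ taking $\pi_{n\delta}(x)$ to $\pi_{v'}(x)$ for all $x\in\Pi_\infty$.
\end{lemma}
\begin{proof}
Put $\alpha=\beta+(s-r)\delta$. Then $v'=n\delta-r\alpha$ and $D_{\beta,r,s}=b\cdot\alpha-s\hbar$. Apply an element of $\widehat W$ that takes $\alpha$ to $\pm\alpha_i$, with the sign $+$ if $s\geq r$ and $-$ otherwise. By \eqref{lmn} we may replace the pair $(n\delta,v')$ by a pair $(v,v')$ with
$$v'=v\mp r\alpha_i,\qquad w_i-2v_i=|s-r|,$$
and the linear form by $D=b_i\mp s\hbar$. Now $w_i-v_i-v_i'=\pm s$. For the upper sign $v_i'<v_i$, and for the lower sign $w_i-v_i'=v_i-s<v_i$. So Lemma \ref{onevertex}(c) gives a surjection $\cA^\circ(v)\to\cA(v')/(D)$ that is compatible with paths. We must show that it factors through $\cA(v)$.

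Take a very general $b$ with $b_i=0$, and put $b_\infty=-b\cdot v$. A decomposition of $(v,1)$ into positive roots of the framed quiver that are orthogonal to $b$ consists of $(v-k\alpha_i,1)$ and $k$ copies of $\alpha_i$. Crawley-Boevey's function $\mathrm p$, which is $1$ minus the Tits form, satisfies $\mathrm p(\alpha_i)=0$ and
$$\mathrm p(v-k\alpha_i,1)=\mathrm p(v,1)-k(w_i-2v_i+k)\leq\mathrm p(v,1).$$
By his dimension formula \cite[Theorem 4.4]{CB1}, this inequality implies that the fiber of the moment map over $b$ has the expected dimension. So the moment map is flat over the local ring $R'=\CC[b]_{(b_i)}$. It follows, as in \cite{Hol}, that $\cA^\circ(v)\otimes_RR'[\hbar]/(\hbar^N)$ is flat over $R'[\hbar]/(\hbar^N)$.

An element of the kernel of $\cA^\circ(v)\to\cA(v)$ therefore vanishes in each of these modules. Its image in $\cA(v')/(D)$ becomes divisible by every power of $\hbar=\pm b_i/s$ after localization at $(b_i)$. Since $\cA(v')/(D)$ is free over $R/(D)=\CC[b]$, the image is zero.
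\end{proof}

By \eqref{lmn}, the fiber of $\cA(v')$ at $\lambda$ is $\cA_{n-rs}(\lambda-r\ep_2\beta)$. We write $\kappa_{\beta,r,s}$ for the surjection of Lemma \ref{link} after extension of scalars to $K$. By Lemma \ref{free}, it induces a surjection from $\cH_n$ onto a free module of rank $p_\ell(n-rs)$ over $K[\hh]/(D_{\beta,r,s})$. Let $\cH_n^c\subseteq\cH_n$ be the intersection of the kernels of these maps, over all $\beta\in\Phi$ and $rs\leq n$.

\subsection{Letting the rank vary}
Choose closed paths $f$ at $0$ in the McKay quiver, including the trivial path $1$, whose images form a $P$-basis of $\cO$. Put $q_f=\iota^*f\iota\in\Pi_\infty$, and extend $q$ to $\cO$ by $P$-linearity. The element $q_f$ has degree $\deg f+1$. We give it weight $\deg f$, and as before we give $\lambda$ weight $1$ and $\ep_1,\ep_2$ weight $0$.

The relations of $\Pi$ differ from those defining $\cO$ only by the terms $\iota\iota^*$ and $\ep_2$. By induction on the degree, for any closed path $f'$ at $0$ in the McKay quiver,
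\begin{equation}\label{straighten}
\iota^*f'\iota=q_{f'}+(\text{a polynomial in the $q_f$ and $b$ of weight at most }\deg f'-1).
\end{equation}
Every monomial on the right contains some $q_f$. In particular the $q_f$ generate $\Pi_\infty$ over $\CC[b]$.

\begin{lemma}\label{symbol}
The element $\pi_{n\delta}(q_f)$ lies in $\ee\cA(n\delta)$, and modulo $\ee^2$ it equals $\ep_1\sum_pf(x_p)$.
\end{lemma}
\begin{proof}
We may assume $n\geq1$. Summing the traces of the $\mu_i$ and using $(\delta,\delta)=0$ gives $\pi_{n\delta}(q_1)=n\hbar-n\ep_2=n\ep_1$.

Let $N$ be the space of column vectors over $M(n\delta)$ that transform as the standard representation at the vertex $0$. Left multiplication by $X_{\iota^*}$ is a map $N\to\cA(n\delta)$ of right $\cA(n\delta)$-modules. It vanishes modulo $\ee$, by the description of $\cA(n\delta)/\ee$ in \ref{qhr}. So it induces an $S^n\cO$-linear map $N/\ee N\to\ee\cA(n\delta)/\ee^2\cA(n\delta)$. The class of $f\iota$ in $N/\ee N$ depends only on the image of $f$ in $\cO$, since all $\iota^*f'\iota$ vanish modulo $\ee$. Let $\sigma(f)\in S^n\cO\otimes(\ee/\ee^2)$ be the image of this class.

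The Cayley--Hamilton identity for the $n\times n$ matrix of a lift of $f'\in\cO$ gives
$$\sum_k(-1)^k\sigma(ff'^{\,n-k})\,e_k(f'(x_1),\dots,f'(x_n))=0,$$
where $e_k$ is the elementary symmetric function. Evaluate this at distinct points $x_1,\dots,x_n\in X_\lambda$. The elements $\prod_p(f'-f'(x_p))$ generate the ideal of these points. Hence $\sigma(f)=\sum_pc_pf(x_p)$, where the $c_p$ are regular functions of degree zero on the complement of the diagonals in the $n$-fold fiber product of $\operatorname{Spec}\cO$ over $\hh$. That fiber product is normal, and the diagonals have codimension two. So the $c_p$ are constant. They are equal by symmetry, and their sum is $\sigma(1)=n\ep_1$.
\end{proof}

Let $\cY_R$ be the image of $\Pi_\infty[\hbar]$ in $\prod_{v\in\mathcal V}\cA(v)$. By \eqref{lmn}, the group $\widehat W$ acts on it. Put $\cY=\cY_R\otimes_{\CC[\ep_1,\ep_2]}K$, filtered by weight, and let $\pi_n:\cY\to\cA_n$ be the map induced by $\pi_{n\delta}$.

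\begin{lemma}\label{pbw}
Sending $f$ to the symbol of $q_f/\ep_1$ defines a Poisson isomorphism $K\otimes\Sym_P\cO\cong\gr\cY$. The map $\gr\pi_n$ sends $f$ to $\sum_pf(x_p)$. In particular $\pi_n$ is surjective.
\end{lemma}
\begin{proof}
Let the matrices $X_a$ act on either factor of a tensor product of two copies of $\bigoplus_{i\in I\cup\{\infty\}}\CC^{v_i}$. The commutator of $X_a$ in the first factor with $X_{a'}$ in the second is zero unless $a'=a^*$, and then it is $\pm\hbar$ times the flip of the factors. Repeated use of this rule writes $[q_f,q_{f'}]$ as a sum of terms $\pm\hbar^kcc'$, where $k\geq1$ and $c,c'$ are closed paths at $\infty$. This expression does not depend on $v$, so it holds in $\cY_R$. Each term has degree $\deg f+\deg f'+2$.

We claim that for $f\neq f'$ the sum has weight at most $\deg f+\deg f'-1$. The weight of a monomial is its degree minus the number of its factors $q$, $\ep_1$, $\ep_2$. So by \eqref{straighten} the claim holds for the terms in which $c$ and $c'$ are both non-trivial, and for those in which one is non-trivial and $k\geq2$. Terms in which both are trivial have weight zero. The remaining terms add up to $\pm\hbar\,\iota^*(ff'-f'f)\iota$, and the claim follows from \eqref{straighten} because $\cO$ is commutative.

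Thus the ordered monomials in the $q_f$ span $\cY_R$, compatibly with the weight. A non-zero element of $\Sym_P\cO$ has non-zero image in $S^n\cO$ for large $n$. So Lemma \ref{symbol} shows that these monomials are linearly independent over $R$, and that the bracket on $\gr\cY$ is the stated one.
\end{proof}

\subsection{Removing the parameter $\lambda$}
Each graded piece of $\Pi_\infty$ is finite-dimensional. The translation $T_\gamma$ is unipotent on it, because $T_\gamma$ is unipotent on $\CC[b]$ and trivial on $\Pi_\infty$ modulo $(b)$. So the operators
$$\nabla_\gamma=-\ep_2^{-1}\log T_\gamma$$
are commuting locally nilpotent derivations of $\cY$. They are additive in $\gamma$, and they extend the derivatives $\partial_\gamma$ on $K[\hh]$. If $Y$ denotes their common kernel, then Taylor's formula gives
$$\cY=Y\otimes_KK[\hh],\qquad Y\cong\cY/P_+\cY .$$
The group $W_\Phi$ preserves $Y$ and acts trivially modulo $P_+$, so $Y$ is fixed by all of $\widehat W$. Put $B=K[\hh]^{W_\Phi}=K[F_1,\dots,F_\ell]$, with $F_i\in P$ homogeneous of degree $d_i$. Then $\cY^{W_\Phi}=Y\otimes_KB$ and $\pi_0(Y)\subseteq B$. For $y\in Y$ we write $\chi_\lambda(y)=\pi_0(y)(\lambda)$. By Lemma \ref{link} and \eqref{lmn}, for $y\in Y$ and $\lambda$ on the hyperplane $D_{\beta,r,s}=0$,
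\begin{equation}\label{compatible}
(\kappa_{\beta,r,s}\pi_ny)(\lambda)=(\pi_{n-rs}y)(\lambda-r\ep_2\beta).
\end{equation}

The group $W_\Phi$ preserves the weight filtration. It acts on $\gr\cY$ through an action on $\cO$ that is trivial modulo $P_+$. By averaging, $\cO$ has a $P$-basis of invariants.

The element $\log T_\gamma(q_f)$ is homogeneous of degree $\deg f+1$, so its part of weight $\deg f+1$ lies in $P$. Hence $\nabla_\gamma$ raises the weight by at most $1$, and its symbol is $(\ep_1\ep_2)^{-1}$ times a $P$-linear derivation that maps $\cO$ to $P$. Put $\nabla_i=1\otimes\partial/\partial F_i$ on $Y\otimes B$, so that $\nabla_\gamma=\sum_i(\partial_\gamma F_i)\nabla_i$. By Cramer's rule, $\nabla_i$ lowers the weight by at least $d_i-2$. Its symbol extends to a derivation $(\ep_1\ep_2)^{-1}\bar\nabla_i$ of $\gr\cY$, where $\bar\nabla_i$ is the $P$-linear derivation given by a $W_\Phi$-invariant map $t_i:\cO\to P$ of degree $2-d_i$. The symbol of a derivation is a Poisson derivation, so $t_i$ kills $\{\cO,\cO\}$. On $G$, the operator $\bar\nabla_i$ is the transpose of multiplication by $t_i\in\cT$.

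\begin{lemma}\label{basis}
The functionals $t_1,\dots,t_\ell$ form a basis of $\operatorname{Hom}_P(G_1,P)$.
\end{lemma}
\begin{proof}
Let $f\in\cO$ be homogeneous and invariant, and let $y\in Y\otimes B$ have symbol $f$. Suppose $(\lambda,\beta)=1$ and put $\lambda'=\lambda-\ep_2\beta$. By \eqref{compatible} and Taylor's formula,
$$(\kappa_{\beta,1,1}\pi_1y)(\lambda)=\sum_{\bk\in\ZZ_{\geq0}^\ell}\frac{(F(\lambda)-F(\lambda'))^{\bk}}{\bk!}\,(\pi_0\nabla^{\bk}y)(\lambda').$$
Write $\lambda=\mu+\beta/2$ with $\mu\in\beta^\perp$, so that $\lambda'=\mu+(\ep_1-\ep_2)\beta/2$. Since $F_i$ is fixed by the reflection in $\beta$, the part of degree $d_i-2$ of $F_i(\lambda)-F_i(\lambda')$ is $\frac12\ep_1\ep_2\partial_\beta^2F_i(\mu)$, and there is no part of higher degree.

Compare the parts of degree $\deg f$ in $\mu$. On the right only $|\bk|=1$ contributes. On the left, $\gr\kappa_{\beta,1,1}$ is a homomorphism that kills Poisson brackets, so it is evaluation at the singular point $x_\mu$ of $X_\mu$ for general $\mu$. We obtain
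\begin{equation}\label{critical}
f(x_\mu)=\tfrac12\sum_it_i(f)(\mu)\,\partial_\beta^2F_i(\mu).
\end{equation}
By $P$-linearity this holds for all $f\in\cO$.

The critical locus $Z_0$ of the semiuniversal deformation is smooth and is the normalization of the discriminant in $\hh/W_\Phi$ \cite{Loo}. Its fiber over $0$ is the spectrum of the Jacobi ring $J=G_1/P_+G_1$. The polynomial $\partial_\beta^2F_i$ on $\beta^\perp$ is invariant under the stabilizer of $\beta^\perp$, so it defines a regular function on $Z_0$. Let $Z\subseteq\operatorname{Spec}\cO$ be the reduced scheme of $Z_0\times_{\hh/W_\Phi}\hh$, and let $W_\Phi$ act on it through the second factor. Then $\CC[Z]^{W_\Phi}=\CC[Z_0]$. Taking invariants in the surjection $J\to\CC[Z]/P_+\CC[Z]$ shows that it is an isomorphism.

Equation \eqref{critical} is an identity in $\CC[Z]$. So if all the $t_i(f)$ lie in $P_+$, then $f$ is zero in $J$. Thus the $t_i$ give an injection $J\to\CC^\ell$. As $\dim J=\ell$, the lemma follows.
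\end{proof}

\subsection{Separating traces}
We now choose the generators $t_{ij}$ of $\cT$ to be $W_\Phi$-invariant, with $t_{i1}=t_i$. Monomials $t^\sigma$ in them are indexed by finite multisets $\sigma$ of pairs $(i,j)$. Define
$$\mathrm{size}(\sigma)=\sum j,\qquad\mathrm{level}(\sigma)=\sum(j-1),\qquad\deg\sigma=\sum(d_i-2+(j-1)h).$$
Call $\sigma$ \emph{reduced} if all $j\geq2$. Each $\sigma$ is uniquely of the form $\omega+\bk$, where $\omega$ is reduced and $\bk\in\ZZ_{\geq0}^\ell$ counts the pairs $(i,1)$.

Let $u_\sigma$ be the basis of $G$ dual to the $t^\sigma$. Then $\bar\nabla^{\bk'}u_{\omega+\bk}$ equals $u_{\omega+\bk-\bk'}$ if $\bk'\leq\bk$, and is zero otherwise. Let $G_{<n}$ be the $P$-span of the $u_\sigma$ of level less than $n$.

Let $\Tr_m:\cY\to\cH_m$ be induced by $\pi_m$, and let $\overline{\Tr}_m:G\to HP_0(S^m\cO)$ be induced by its symbol. Put
$$G^{(n)}=\{u\in G\ |\ \overline{\Tr}_m\bar\nabla^{\bk}u=0\ \text{ for all $m<n$ and all $\bk$}\}.$$

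\begin{lemma}\label{separate}
\begin{itemize}
\item[(a)] $G_{<n}\cap G^{(n)}=0$.
\item[(b)] Suppose $u\in G^{(n)}$ is congruent modulo $G_{<n}$ to a $P$-linear combination of the $u_\omega$ with $\omega$ reduced of level $n$. If $\overline{\Tr}_nu=0$, then $u=0$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose $u\neq0$ is as in (a) or (b). Specialize at a regular $\lambda$ where $u$ does not vanish, and let $u_N$ be its non-zero component of largest size $N$.

Let $\mathfrak m$ be the augmentation ideal of the specialization of $\cT$. The monomials of size $N$ and level at most $m$ span the part of size $N$ of $\mathfrak m^{N-m}$. This holds for the generators $t_{ij}$ and equally for the generators $\tau_{\psi,j}$. The two sets of generators also have the same span in size $1$. So there is a monomial $\tau$ in the $\tau_{\psi,j}$ with $\tau(u_N)\neq0$, which either has level less than $n$ or, in case (b) only, is reduced of level $n$.

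For $k\geq1$ put $\theta_{\psi,k}=\sum_{j\geq0}k^j\tau_{\psi,j}$, where $\tau_{\psi,0}$ is the constant $\psi(1)$. The product $\theta_{\psi_1,k_1}\cdots\theta_{\psi_a,k_a}$ is computed by mapping to $S^m\cO$ with $m=\sum k_p$, restricting to the diagonal with blocks of sizes $k_p$, and applying $\psi_1\otimes\cdots\otimes\psi_a$. It therefore factors through $\overline{\Tr}_m$. By hypothesis, $u$ is killed by any such product with $m<n$ times any monomial in the $\tau_{\psi,1}$. In case (b), it is also killed by such products with $m=n$.

The function $\int_0^x(e^y-1)^{j-1}dy$ vanishes to order exactly $j$ at $0$, and it is a linear combination of $1,x,e^x,\dots,e^{(j-1)x}$. So for $j\geq2$ some linear combination $\tilde\tau_{\psi,j}$ of $1,\tau_{\psi,1},\theta_{\psi,1},\dots,\theta_{\psi,j-1}$ equals $\tau_{\psi,j}$ plus terms of larger size. Replace each factor $\tau_{\psi,j}$ of $\tau$ with $j\geq2$ by $\tilde\tau_{\psi,j}$. The resulting functional kills $u$, by the previous paragraph. But its value on $u$ is $\tau(u_N)\neq0$.
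\end{proof}

\subsection{The determinant}
Put $Y_n=\{y\in Y\ |\ \Tr_my=0\text{ for all }m<n\}$. By \eqref{compatible} we have $\Tr_n(Y_n)\subseteq\cH_n^c$.

\begin{proposition}\label{kac}
The $K[\hh]$-module $\cH_n^c$ is free and is spanned by $\Tr_n(Y_n)$. Up to a unit, the determinant of its inclusion in $\cH_n$ is
\begin{equation}\label{determinant}
\prod_{\beta\in\Phi}\ \prod_{rs\leq n}\big((\lambda,\beta)-s\ep_1-r\ep_2\big)^{p_\ell(n-rs)} .
\end{equation}
Moreover $\pi_0(Y)=B$.
\end{proposition}
\begin{proof}
We prove the following statement by induction on $n$, and obtain the proposition along the way.
\begin{itemize}
\item[$(*_n)$] For each $\sigma$ of level at least $n$ there is $y_\sigma\in Y_n\otimes B$, of weight at most $\deg\sigma$, whose symbol in that weight has class $\bar y_\sigma\in K\otimes G$ congruent to $u_\sigma$ modulo $K\otimes G_{<n}$.
\end{itemize}
For $n=0$ we take any invariant lifts. Assume $(*_n)$.

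\emph{Step 1: the symbols.} The space $Y_n\otimes B$ is stable under the $\nabla_i$ and is killed by $\Tr_m$ for $m<n$. So $\bar y_\sigma\in K\otimes G^{(n)}$. By Lemma \ref{separate}(a), there is at most one element of $K\otimes G^{(n)}$ congruent to $u_\sigma$. It follows that $\bar y_\sigma\in G$, and that
\begin{equation}\label{shift}
\bar\nabla^{\bk'}\bar y_{\omega+\bk}=\bar y_{\omega+\bk-\bk'}\ \text{ if }\bk'\leq\bk,\qquad\bar\nabla^{\bk'}\bar y_{\omega+\bk}=0\ \text{ otherwise.}
\end{equation}

\emph{Step 2: a basis of $\cH_n^c$.} For $\omega$ reduced of level $n$, put $z_\omega=\Tr_ny_\omega\in\cH_n^c$. There are $p_\ell(n)$ such elements. Their symbols $\overline{\Tr}_n\bar y_\omega$ lie in $HP_0(S^n\cO)$, and they are linearly independent over $P$ by Lemma \ref{separate}(b).

By Lemma \ref{free}, $\cH_n$ has a basis whose symbols form a homogeneous basis of $HP_0(S^n\cO)$. The degrees in this basis are the $\deg\sigma$ for $\sigma$ of size $n$. So the determinant of the $z_\omega$ in this basis has a non-zero leading form in $P$, of degree
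$$\sum_{\omega\text{ reduced of level }n}\deg\omega\ -\sum_{\mathrm{size}(\sigma)=n}\deg\sigma .$$
By Lemma \ref{count}, this is the degree of \eqref{determinant}.

The $D_{\beta,r,s}$ are pairwise non-associate primes of $K[\hh]$; this is why we keep $\ep_1$ variable. After localizing at $D_{\beta,r,s}$, the kernel of the map that $\kappa_{\beta,r,s}$ induces on $\cH_n$ has colength $p_\ell(n-rs)$, and it contains the $z_\omega$. So the determinant is divisible by \eqref{determinant}. Comparing leading forms shows that the quotient is a non-zero complex number. Hence the span of the $z_\omega$ agrees with $\cH_n^c$ at every prime of height one. This span is free, and therefore reflexive, so it equals $\cH_n^c$. This proves the first two assertions for $n$.

\emph{Step 3: the induction.} For $y\in Y_n\otimes B$ write
$$\Tr_n\nabla^{\bk}y=\sum_\omega\varphi_{\omega+\bk}(y)z_\omega .$$
The coefficients lie in $B$, because $\Tr_n$ is $W_\Phi$-equivariant. Only finitely many of them are non-zero. Since the symbols of the $z_\omega$ are independent, $\deg\varphi_\sigma(y)+\deg\sigma$ is at most the weight of $y$. So $\varphi$ is a filtered map from $Y_n\otimes B$ to the free $B$-module with a generator of weight $\deg\sigma$ for each $\sigma$ of level $n$. Expanding $y$ in monomials in the $F_i$, and using descending induction on these monomials, shows that $\ker\varphi=Y_{n+1}\otimes B$.

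The map $\gr\varphi$ is $B$-linear, because $\partial/\partial F_i$ lowers the weight on $B$ by $d_i$, which exceeds $d_i-2$. By \eqref{shift}, it sends the symbol of $y_{\omega+\bk}$ to $(\ep_1\ep_2)^{-|\bk|}$ times the generator indexed by $\omega+\bk$, plus a combination of generators indexed by $\omega'+\bk'$ with $\bk'<\bk$. So it maps the $B$-span of these symbols onto the target. By induction on the weight, every element of weight at most $d$ in the target is $\varphi(\sum c_\sigma y_\sigma)$, where the $\sigma$ have level $n$ and $c_\sigma\in B$ has degree at most $d-\deg\sigma$.

For $\sigma'$ of level greater than $n$, we may therefore subtract such a sum, with $d=\deg\sigma'$, from $y_{\sigma'}$ to obtain an element of $\ker\varphi$. This changes $\bar y_{\sigma'}$ by an element of $K\otimes G_{<n+1}$, and proves $(*_{n+1})$.

Finally let $n=0$, so that we may take $\varphi_{\bk}=\pi_0\nabla^{\bk}$. Given $F\in B$, choose $y$ with $\varphi_0(y)=F$ and $\varphi_{\bk}(y)=0$ for $\bk\neq0$. Write $y=\sum y_{\bk}F_1^{k_1}\cdots F_\ell^{k_\ell}$ with $y_{\bk}\in Y$. Descending induction gives $\pi_0(y_{\bk})=0$ for $\bk\neq0$, so $\pi_0(y_0)=F$.
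\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{universal}}
The algebra in Theorem \ref{universal} is the specialization of $Y$ at the given value of $\ep_1$. It surjects onto each $\cA_n(\lambda)$, by Lemma \ref{pbw} and the equality $\cY=Y\otimes K[\hh]$. Part (b) is \eqref{compatible}.

For (a), note that $Y\cong\cY/P_+\cY$ has associated graded Poisson algebra $K\otimes\Sym(\CC[X_0])$. The associated graded algebra of the abelianization $Y^{\mathrm{ab}}$ is therefore a quotient of $K\otimes\Sym(HP_0(\CC[X_0]))$. So $Y^{\mathrm{ab}}$ is generated over $K$ by $\ell$ elements. By Proposition \ref{kac}, $\pi_0$ maps it onto the polynomial ring $B$ in $\ell$ variables. This map must be an isomorphism, and (a) follows by specializing.

For (c), let $n\geq1$ and let $\chi$ be a character of $\cA_n(\lambda)$. We regard it as a homomorphism $\cA_n\to\CC$, and also as a functional on $\cH_n$. Since $\cH_0=\cA_0$, we have $Y_n\subseteq\ker\pi_0$. By the previous paragraph, $\ker\pi_0\cap Y$ is the commutator ideal of $Y$. So $\chi$ kills $\Tr_n(Y_n)$, and by Proposition \ref{kac} it kills $\cH_n^c$.

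The intersection of the finitely many ideals $\ker\kappa_{\beta,r,s}\subseteq\cA_n$ maps into $\cH_n^c$. Hence the maximal ideal $\ker\chi$ contains the product of these ideals, and so it contains one of them. For this triple, $D_{\beta,r,s}$ vanishes at the given parameter and $\chi$ factors through $\cA_{n-rs}(\lambda-r\ep_2\beta)$. This proves (c).

By (a), the characters of $\cA_n(\lambda)$ are identified with the orbits of those $\lambda'$ for which $\chi_{\lambda'}$ factors through $\cA_n(\lambda)$. By (b), (c) and induction on $n$, this set of orbits is $C_n(\lambda)$. This proves Theorem \ref{main}. \qed

\subsection{Proof of Corollary \ref{bruhat}}
The numbers $\ep_1,\ep_2$ are linearly independent over $\mathbf Q$. So a link from $\ep_1\mu+\ep_2x\nu$ is given by a root $\beta$ with $s=(\mu,\beta)>0$ and $r=(x\nu,\beta)>0$. These conditions say that $\beta$ is positive and $s_\beta x>x$. The link ends at $\ep_1\mu+\ep_2s_\beta x\nu$, and its level is $(\mu,x\nu-s_\beta x\nu)$. Thus the chains end exactly at the points $\ep_1\mu+\ep_2y\nu$ with $y\geq x$. These lie in distinct orbits, because $\mu$ and $\nu$ are regular. \qed

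\subsection{Proof of Corollary \ref{largest}}
Each sequence of triples $(\beta,r,s)$ of total level $n$ imposes affine linear conditions on $(\lambda,\ep_1)$, and there are finitely many such sequences. Suppose two consecutive links imposed the same condition. Then $\beta_2=\pm\beta_1$, and comparing coefficients gives $r_2=-r_1$ or $s_2=-s_1$, which is impossible. So only single links give hyperplanes, and at a general point of one of these $C_n(\lambda)$ has one element.

Fix $(\beta,r,s)$ with $rs=n$. At a general parameter with $\ep_1=0$ and $(\lambda,\beta)=r$, the rank one algebra has an irreducible module $L$ with character $r\delta-\beta$ \cite{CBH}. Let $S$ be the irreducible $S_n$-module whose diagram is a rectangle with $r$ rows and $s$ columns. By \cite{EtMo} (see also \cite[Theorem 1.3]{Mon}), $L^{\otimes n}\otimes S$ deforms to an irreducible module, with the same action of $W_n(\Gamma)$, over a dense open subset of a hyperplane. This hyperplane meets $\ep_1=0$ in $(\lambda,\beta)=r$.

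Since $\dim L^\Gamma=r$, Schur--Weyl duality shows that the invariants of the deformed module are one-dimensional. By the first paragraph, the hyperplane is therefore $D_{\beta,r,s}=0$, and the deformed module is the unique irreducible fiber at a general point of it.

Now $\dim L\leq(r+1)|\Gamma|-1$, with equality only for $\beta=-\phi$. Also $\dim S\leq n!/(r!)^s$. By Lemma \ref{inequality},
$$\dim(L^{\otimes n}\otimes S)\leq\frac{n!}{(r!)^s}(r+1)^n\Big(|\Gamma|-\frac1{r+1}\Big)^n\leq(n+1)^n\Big(|\Gamma|-\frac1{n+1}\Big)^n=(g+1)^n .$$
Equality holds exactly when $r=n$ and $\beta=-\phi$. \qed

\section{Appendix: some numerology}

\begin{lemma}\label{count}
We have
$$\sum_{\omega\text{ reduced of level }n}\deg\omega\ -\sum_{\mathrm{size}(\sigma)=n}\deg\sigma=|\Phi|\sum_{rs\leq n}p_\ell(n-rs).$$
\end{lemma}
\begin{proof}
Replacing each pair $(i,j)$ by $(i,j+1)$ is a bijection from multisets of size $n$ to reduced multisets of level $n$. It raises the degree by $h$ times the number of pairs. The number of multisets of size $n$ that contain $(i,r)$ at least $s$ times is $p_\ell(n-rs)$. So the total number of pairs in all multisets of size $n$ is $\ell\sum_{rs\leq n}p_\ell(n-rs)$. Finally $\ell h=|\Phi|$.
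\end{proof}

\begin{lemma}\label{inequality}
If $n=rs$, then $(r+1)^n\,n!/(r!)^s\leq(n+1)^n$.
\end{lemma}
\begin{proof}
Put $a_m=m!/(m+1)^m=\prod_{j=1}^m(j/(j+1))^j$. The factors decrease with $j$, so $a_{rs}\leq a_r^s$. This is the claim.
\end{proof}

\end{document}
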